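# Encoding discrete variables with fewer qubits than domain walls using two body Ising terms

Claude

*Autonomous unpublished manuscript*

## Abstract

The domain wall encoding realises arbitrary interactions between $m$-valued variables with two body Ising terms and $m-1$ qubits per variable. It is generally regarded as the densest encoding able to do so. We construct exact two body encodings which are denser. If each interaction takes at most $K$ different values and the interaction graph has average degree $d$, then $O(m\sqrt{d\log K/\log m})$ qubits per variable suffice. A matching lower bound shows that the optimal qubit number on every fixed graph is $\Theta(m\sqrt{\log K/\log (mK)})$. For fixed $m$, fixed precision and sufficiently many variables, the cost falls to $O(d\log^2 m)$ qubits per variable. For unrestricted real interactions, we encode a star with $k$ leaves in $(1+o(1))m\sqrt{2k}$ qubits, which is optimal including the constant. We also show that real interactions on $\nu$ disjoint edges require $2\nu m/e$ qubits, however auxiliary qubits are used.

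## I. Introduction and background

Quantum annealing and the quantum alternating operator ansatz (QAOA) both start from a cost function written as a diagonal Hamiltonian. On an annealer this must be an Ising model with at most two body terms. In the bits $b_i=(1-Z_i)/2$, such a model on $Q$ qubits is a quadratic polynomial

$$H(b)=c+\sum_i h_ib_i+\sum_{i<j}J_{ij}b_ib_j. \tag{1}$$

Many problems are instead posed in terms of $n$ variables $x_i\in[m]=\{0,\dots,m-1\}$, $m\ge2$, with cost

$$F(x)=\sum_{ij\in G}f_{ij}(x_i,x_j)+\sum_i f_i(x_i). \tag{2}$$

We call the functions $f_{ij}$ *tables*. The interaction graph $G$ has $E$ edges, no isolated vertices, and average degree $d=2E/n$. Logarithms are to base two.

An *encoding* consists of a Hamiltonian (1) and a decoding rule $\mathrm{dec}:\{0,1\}^Q\to[m]^n$ such that

$$F(x)=\min\{H(b):\mathrm{dec}(b)=x\}\quad\text{for every }x. \tag{3}$$

The Hamiltonian may depend on the table entries, but the decoding rule may not. All auxiliary qubits are counted in $Q$.

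The one hot encoding achieves this with $m$ qubits per variable. Chancellor's domain wall encoding [1] needs $m-1$, and has also performed better in experiments [2]. By counting degrees of freedom, Ref. [1] found that $m-1$ cannot be improved without auxiliary qubits. Berwald, Chancellor and Dridi [3] extended the count and concluded that, for four or more variables, auxiliary qubits do not help either. This remains the accepted view [4]. The recent twisted ring encoding [5] uses $m/2$ qubits, but only for interactions built from odd harmonics of discrete angles.

Two other results are close to ours. Anthony, Boros, Crama and Gruber [6] showed that making a real function of $\ell$ bits quadratic takes $\Theta(2^{\ell/2})$ auxiliary bits in the worst case. For an $m\times m$ table this is again $\Theta(m)$. Friedl *et al.* [7] used sorting networks to obtain small quadratic formulations of permutation problems.

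We give three ways to go below the domain wall count. First, a coupler can store about $\log m$ bits of a table, and these can be read back exactly with two body terms. At any fixed precision this gives $o(m)$ qubits per variable whenever $d=o(\log m)$, with no assumption on the structure of the tables. Second, interactions which share a variable can share qubits, even when their entries are arbitrary real numbers. Third, interactions which share a table can be evaluated together. We also prove lower bounds which apply to every encoding in the sense of Eq. (3).

Section II introduces the readout, and section III builds interactions from it. Section IV treats repeated tables, and section V proves the lower bounds. Sections VI and VII compare the encodings and give examples. Section VIII extends the method to Boolean functions, and section IX concludes.

## II. Reading a word from a single coupler

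Call a quadratic polynomial a *penalty* if it has integer coefficients and is non-negative on all bit strings. Its zeros are the *valid* states. Our encodings have the form $H=H_0+\lambda P$, where the penalty $P$ has exactly one valid state for each $x$, and $H_0=F(x)$ on that state. For $\lambda>\max H_0-\min H_0$, Eq. (3) holds and every invalid state lies above every valid one.

We use three standard rules.

1. A linear equation with integer coefficients is imposed by squaring it. In particular, we can define one hot registers. The number held by a one hot or binary register is linear in its qubits.
2. The relation $c=ab$ is imposed by Rosenberg's penalty $ab-2(a+b)c+3c$ [8]. Since negation is linear, a Boolean circuit with $g$ gates can be evaluated on $O(g)$ qubits, with one valid state for each input.
3. Constraints can be imposed in sequence. Let $P$ be a penalty, and let $P'$ be an integer quadratic polynomial which is non-negative on the zeros of $P$. For any integer $\Lambda>\max|P'|$, the sum $\Lambda P+P'$ is a penalty whose zeros are the common zeros of $P$ and $P'$.

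Each $x_i$ is stored in a binary register, which is all that the decoding rule reads. If $m$ is not a power of two, we add a second binary register and require the two to sum to $m-1$. Out of range values are then invalid, and are decoded as zero.

For a term $f_i$, write $x_i=a\lceil\sqrt m\rceil+a'$, store $a$ and $a'$ in one hot registers of size $\lceil\sqrt m\rceil$, and put the values of $f_i$ on the couplers between them. Variables and their one variable terms therefore cost $O(\sqrt m)$ qubits each.

We now describe the readout. Suppose that a penalty $P_1$ constrains some qubits, including a *pool* of qubits $v_c$. Certain disjoint subsets $A$ of the pool are called *blocks*. For each $r$ in a block and each $c$ in the pool, we are given an integer *word* $W(r,c)\in[L]$. Define the linear expressions

$$o_A=\sum_{r\in A}v_r,\qquad \Phi_r=\sum_cW(r,c)v_c .$$

Assume that the following hold whenever $P_1=0$.

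- **(i)** Each $o_A$ is $0$ or $1$. In the second case we call $A$ *occupied*.
- **(ii)** For every $r$ in an occupied block, at most one term of $\Phi_r$ is non-zero.

We wish to copy $\Phi_r$ into a register, where $r$ is the qubit of an occupied block which is on. Rule 1 does not apply, because $\sum_{r\in A}v_r\Phi_r$ is already quadratic.

Give each block a comparator qubit $y_r$ for every $r\in A$, and a word register $\omega_{A,t}$, $t\in[L]$. Write $t_A=\sum_t t\,\omega_{A,t}$ and $(a)_+=\max(a,0)$. Using rule 3, impose in order

$$P_2=\sum_A\Big[\Big(\sum_t\omega_{A,t}-o_A\Big)^2+(1-o_A)\sum_{r\in A}y_r\Big], \tag{4}$$

$$P_3=\sum_A\sum_{r\in A}\Big[\sum_{t,c}\big(2W(r,c)-2t-1\big)_+\,\omega_{A,t}v_c-(2\Phi_r-2t_A-1)\,y_r\Big], \tag{5}$$

$$P_4=\sum_A\sum_{r\in A}v_ry_r,\qquad P_5=\sum_A\Big[t_A-\sum_{r\in A}v_r\Phi_r\Big]. \tag{6}$$

All four are quadratic, since the positive part in Eq. (5) acts only on constants. We check that each is non-negative once its predecessors vanish.

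By (i), $P_2\ge0$. It vanishes exactly when all new qubits of unoccupied blocks are off and the word register of each occupied block is one hot. Unoccupied blocks then contribute nothing to $P_3$, $P_4$ or $P_5$.

For $r$ in an occupied block, put $a_r=2\Phi_r-2t_A-1$. Terms with $W(r,c)=0$ drop out of the inner sum in Eq. (5), so by (ii) that sum equals $(a_r)_+$. The bracket is therefore

$$(a_r)_+-a_ry_r\ \ge 0 .$$

Since $a_r$ is odd, this vanishes for exactly one value of $y_r$, namely $y_r=1$ if $\Phi_r>t_A$ and $y_r=0$ otherwise.

Let $r^*$ be the qubit of $A$ which is on. Clearly $P_4\ge0$, and it vanishes exactly when $y_{r^*}=0$, that is $\Phi_{r^*}\le t_A$, in every occupied block. Then $P_5$ is a sum of non-negative terms $t_A-\Phi_{r^*}$, and it forces $t_A=\Phi_{r^*}$. This value lies in $[L]$ by (ii). We have shown the following.

**Readout lemma.** *Under (i) and (ii), there is a penalty using $|A|+L$ extra qubits per block for which the valid states are unique extensions of the zeros of $P_1$, one for each zero. In these states, the word register of each occupied block holds $\Phi_{r^*}$ in one hot form.*

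It is well known that minimising over one auxiliary bit produces the negative of a ramp function (see for example [9]). The key step here is that the energy left by *all* the comparators of a block depends only on $t$ and $c$. A single coupler between $\omega_{A,t}$ and $v_c$ therefore cancels it, and no slack qubits are needed.

## III. Interactions between variables

### A. A single interaction

Let $f(x_i,x_j)$ take values among the real numbers $\varepsilon_0,\dots,\varepsilon_{K-1}$. Listing its entries by the address $mx_i+x_j$ gives a string of $m^2$ digits in base $K$. We cut this string into words of $w$ digits, padding with zeros as needed. Packing table entries into weights is familiar from the synthesis of threshold circuits [10].

Choose $R$ and $C$ with $RCw\ge m^2$. Introduce one hot registers for a row $\rho\in[R]$, a column $\gamma\in[C]$ and a position $p\in[w]$, and impose

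$$mx_i+x_j=(\rho C+\gamma)w+p. \tag{7}$$

This determines all three. The row and column registers form the pool, and the row register is the only block. Let $W$ between row $\rho$ and column $\gamma$ be word number $\rho C+\gamma$, and let it be zero between two rows.

Conditions (i) and (ii) hold with $L=K^w$. Denote the position qubits by $\pi_p$ and digit $p$ of $t$ by $t[p]$. On valid states,

$$H_0=\sum_{t,p}\varepsilon_{t[p]}\,\omega_t\pi_p=f(x_i,x_j).$$

The interaction uses

$$2R+C+K^w+w \tag{8}$$

qubits. For fixed $K$, taking $K^w\approx\sqrt m$ and $R=C=\lceil m/\sqrt w\rceil$ makes this $O(m/\sqrt{\log m})$.

### B. Interactions which share a variable

Separate copies of this construction leave the couplers between the copies unused. We can recover them for a star, with centre $x_0$, leaves $x_1,\dots,x_k$ and tables $f_{0j}$.

All $k$ lookups will use one pool, so the qubits selected by different lookups must not be coupled. Induced matchings solve the analogous interference problem for shared communication channels [11, 12]. We use the standard induced matchings of a Kneser graph [13].

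Choose integers $s$ and $D\ge2s$ with $h=\frac12\binom{2s}{s}\ge k$. Label $N=\binom Ds$ blocks by the $s$-element subsets of $[D]$. Each $2s$-element subset has $h$ unordered splittings into two halves. From these we form $\lfloor h/k\rfloor$ disjoint lists of $k$ splittings. Altogether this gives $M=\binom D{2s}\lfloor h/k\rfloor$ lists

$$(A_{a,1},A'_{a,1}),\dots,(A_{a,k},A'_{a,k}),\qquad a\in[M].$$

No unordered pair occurs twice. Moreover, *two sets in the same list are disjoint only if they are partners*, because an $s$-element subset of a $2s$-element set has just one complement in it.

There are $\binom D{2s}h=\frac N2\binom{D-s}s$ disjoint pairs in total. A random $s$-element set meets a given one with probability at most $s^2/D$, so

$$kM\ge\Big(1-\frac kh\Big)\Big(1-\frac{s^2}D\Big)\frac{N^2}2. \tag{9}$$

The centre variable chooses the list. Write $x_0=a+Mx'$, with $a\in[M]$ and $x'\in[m']$, where $m'=\lceil m/M\rceil$. Give each block $B=\lceil\sqrt{mm'/w}\,\rceil$ qubits. For each leaf, define $\rho_j,\gamma_j\in[B]$ and $p_j\in[w]$ by

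$$mx'+x_j=(\rho_jB+\gamma_j)w+p_j. \tag{10}$$

We turn on qubit $\rho_j$ of $A_{a,j}$ and qubit $\gamma_j$ of $A'_{a,j}$ for every $j$, and no other pool qubits.

To enforce this, a circuit reads the variables and outputs, for each block, whether it should be occupied and which index should be on (zero if none). Linear equations set $\sum_\rho v_{A,\rho}$ and $\sum_\rho\rho\,v_{A,\rho}$ equal to these outputs. The circuit also outputs bits $\pi_{A,j,p}$, equal to one exactly when $A=A_{a,j}$ and $p=p_j$. It needs only arithmetic on $O(\log m)$ bits and selection among $M\le N^2$ fixed lists. Its size is therefore polynomial in $N$ and $\log m$.

For each $a$ and $j$, list the entries $f_{0j}(a+Mx',x_j)$ by the address $mx'+x_j$, padding with zeros, and cut them into words. Let $W$ from qubit $\rho$ of $A_{a,j}$ to qubit $\gamma$ of $A'_{a,j}$ be word number $\rho B+\gamma$. All other values of $W$ are zero. Since $W$ vanishes between blocks with intersecting labels, an occupied block is coupled to no occupied block except its partner. Thus (i) and (ii) hold.

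There are now two cases.

- **Arbitrary real tables.** Take $w=1$ and let $W$ be the real table entry itself. Then $H_0=\sum_{r,c}W(r,c)v_rv_c$ equals $\sum_jf_{0j}(x_0,x_j)$ on valid states. No readout is needed, and we use $NB$ qubits besides the circuit.
- **Tables with at most $K$ values.** Let $\varepsilon_{j,0},\dots,\varepsilon_{j,K-1}$ be the values of $f_{0j}$. After applying the readout lemma, $H_0=\sum_{A,j,p,t}\varepsilon_{j,t[p]}\,\pi_{A,j,p}\,\omega_{A,t}$ equals the same sum. We use $2NB+NK^w$ qubits besides the circuit.

### C. Counting the qubits

Take $s=\lceil\sqrt{\log m}\,\rceil$ and $D=s^3$, and allow any $k\le2^s$. Since $h\ge4^s/(4s+2)$, both $k/h$ and $s^2/D$ tend to zero as $m\to\infty$. Also

$$2^s\le N\le s^{3s}=m^{o(1)},$$

so the circuit has size $m^{o(1)}$. For $1\le w\le\log m$, Eq. (9) gives

$$NB\le N+N\sqrt{\frac{m(m+M)}{Mw}}\le(1+o(1))\,m\sqrt{\frac{2k}w}. \tag{11}$$

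For $2\le K\le\sqrt m$, choose $w=\lfloor\log(m/N^2)/\log K\rfloor$. Then $w=\Theta(\log m/\log K)$, with $w\sim\log m/\log K$ if $K$ is fixed. The word registers use $NK^w\le m2^{-s}$ qubits, and the $k+1$ variables use $O(k\sqrt m)$. Both are negligible compared with the right side of Eq. (11).

Finally, partition the edges of $G$ into $S$ stars of sizes $k_1,\dots,k_S$ and add their Hamiltonians. Different stars share only the variable registers. The Cauchy–Schwarz inequality gives $\sum_i\sqrt{k_i}\le\sqrt{SE}$, which proves the following.

**Result 1.** *Suppose the edges of $G$ are partitioned into $S$ stars, each with at most $2^{\lceil\sqrt{\log m}\rceil}$ edges. The following bounds hold as $m\to\infty$, uniformly in $G$.*

*(a) Every problem on $G$ has an encoding with $Q\le(1+o(1))\,m\sqrt{2SE}$.*

*(b) If each table takes at most $K$ values, where $2\le K\le\sqrt m$, there is an encoding with $Q=O\big(m\sqrt{SE\log K/\log m}\big)$. For fixed $K$ the constant is $\sqrt8+o(1)$.*

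Given a vertex cover of size $\tau$, assign each edge to an endpoint in the cover and split any star which is too large. This gives

$$S\le\tau+2^{-s}E. \tag{12}$$

If $d\log K\le\frac12\log m$, then $K\le\sqrt m$ and $S=O(n)$, so part (b) yields

$$\frac Qn=O\!\left(m\sqrt{\frac{d\log K}{\log m}}\right). \tag{13}$$

Otherwise the domain wall encoding already satisfies Eq. (13). The bound therefore holds for every graph and every $K\ge2$, with an absolute constant.

## IV. Repeated interactions

Suppose that the terms of Eq. (2) use only $T$ distinct tables, with arbitrary real entries. Here we count $f_i$ as a table evaluated at $(x_i,x_i)$. Divide the $E+n\le3E$ terms into at most $T+3E/m^2$ groups, each containing at most $m^2$ terms with a common table $f$.

The energy of a group depends only on how often each address occurs. Such counts can be obtained by sorting, a standard technique in circuit design (see for example [14]). We use the theorem of Ajtai, Komlós and Szemerédi [15] that $g$ items can be sorted by a fixed network of $O(g\log g)$ compare-and-exchange operations.

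Copy the address $z_e=mx_i+x_j$ of each term $e$ in the group into a binary register. Sort the even numbers $2z_e$ together with the constant markers $2z+1$, $z\in[m^2]$. Counting from zero, marker $2z+1$ arrives at position

$$q_z=z+\#\{e:z_e\le z\}.$$

Attach to every item its position. Then sort again, placing the odd items first and in increasing order. Output $z$ now holds $q_z$ in binary. With $q_{-1}=-1$, the energy of the group is

$$H_0=\sum_{z\in[m^2]}f(z)\,(q_z-q_{z-1}-1), \tag{14}$$

which is linear in the qubits.

The two sorts use $O(m^2\log m)$ operations on records of $O(\log m)$ bits. By rule 2, each group costs $O(m^2\log^2m)$ qubits. If all entries come from one set of $K$ numbers, then automatically $T\le K^{m^2}$. Summing over the groups gives the following.

**Result 2.** *A problem with $T$ distinct tables has an encoding with $Q=O\big((E+Tm^2)\log^2m\big)$. In particular, every problem with entries in a fixed set of $K$ numbers and $n\ge m^2K^{m^2}$ has an encoding with $O(d\log^2m)$ qubits per variable.*

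For bounded degree, this is within a factor $O(\log m)$ of the space needed just to store the variables.

## V. Limits on any encoding

### A. Finite precision

A finite set of problems has no continuous degrees of freedom, while a real coupler can hold unlimited information. A different count is therefore needed.

Fix a decoding rule on $Q$ qubits. Let $\mathcal F$ be any family of functions with values in $\{0,\dots,V\}$ which can be encoded with this rule. Let $\mu(b)\in\{0,1\}^\Delta$ list the monomials of degree at most two, so that $\Delta=1+Q(Q+1)/2$. For each $F\in\mathcal F$, choose a Hamiltonian $H_F(b)=\theta_F\cdot\mu(b)$. It is non-negative everywhere by Eq. (3).

We label each Hamiltonian by a sum over low energy states, in the spirit of the count of shortest path patterns in [16]. Let $Y_F=\{b:H_F(b)\le V\}$. Choose $b^1,\dots,b^r\in Y_F$ so that the vectors $\mu(b^i)$ form a basis of the span of $\mu(Y_F)$ with the largest possible volume. By Cramer's rule, every $\mu(b)$ with $b\in Y_F$ has coefficients in $[-1,1]$ in this basis. The label is

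$$\eta_F=\sum_{i=1}^r\mu(b^i)\in\{0,\dots,\Delta\}^\Delta .$$

Suppose $F$ and $F'$ have the same label. For every $b\in Y_F$,

$$0\le H_{F'}(b)\le\sum_iH_{F'}(b^i)=\theta_{F'}\cdot\eta_F=\theta_{F'}\cdot\eta_{F'}\le\Delta V. \tag{15}$$

Let $Y$ be the union of the sets $Y_F$ over all functions with this label. Restricted to $Y$, their Hamiltonians lie in a vector space of dimension at most $\Delta$. By Eq. (15), they have supremum norm at most $\Delta V$.

They are also separated. If $F(x)<F'(x)$, choose $b$ decoding to $x$ with $H_F(b)=F(x)$. Then $b\in Y$ and $H_{F'}(b)\ge H_F(b)+1$. Open balls of radius $\frac12$ around these Hamiltonians are thus disjoint, and lie inside a ball of radius $\Delta V+\frac12$. Comparing volumes, and multiplying by the number of labels, gives

$$|\mathcal F|\le\big[(\Delta+1)(2\Delta V+1)\big]^\Delta. \tag{16}$$

Now take all tables with entries in $[K]$ which vanish when either argument is zero, and no one variable terms. Setting all but two variables to zero recovers each table from $F$. There are therefore $K^{E(m-1)^2}$ distinct functions, and we may take $V=EK$.

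If $\Delta\le Em^2$, the logarithm of the bracket in Eq. (16) is $O(\log(mEK))$, so

$$\Delta=\Omega\big(Em^2\log K/\log(mEK)\big).$$

If $\Delta>Em^2$, the same bound is immediate. Since $\Delta\le2Q^2$, we obtain a lower bound on $Q$. For a fixed graph it matches the smaller of the counts given by Eq. (13) and by the domain wall encoding.

**Result 3.** *Encoding every problem on $G$ with entries in $[K]$, $K\ge2$, requires*

$$Q=\Omega\!\left(m\sqrt{\frac{E\log K}{\log(mEK)}}\right),$$

*even with couplers of unlimited precision. For each fixed $G$, the optimal qubit number for tables with at most $K$ values is $\Theta\big(m\sqrt{\log K/\log(mK)}\big)$, with constants independent of $m$ and $K$.*

### B. Arbitrary real interactions

Suppose that every real problem on $G$ has an encoding on $Q$ qubits. The functions (2) form a vector space $\mathcal W$ of dimension $1+n(m-1)+E(m-1)^2$.

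For a map $\beta:[m]^n\to\{0,1\}^Q$, let $\mathcal U_\beta$ be the space of functions of $x$ which are quadratic polynomials in $\beta(x)$. Choosing a minimiser in Eq. (3) for each $x$ shows that every $F\in\mathcal W$ lies in some $\mathcal U_\beta$. There are finitely many maps $\beta$, and a real vector space is not a finite union of proper subspaces. Hence $\mathcal W\subseteq\mathcal U_\beta$ for a single $\beta$, and $\Delta\ge\dim\mathcal W$. This step follows [6].

We obtain more by counting products, as is done in algebraic complexity [17]. Suppose $G$ has $\nu$ disjoint edges. On each edge, the indicator of any pair of values belongs to $\mathcal W$, so it is quadratic in $\beta(x)$. Multiplying one indicator from each edge gives $m^{2\nu}$ linearly independent functions, all of degree at most $2\nu$ in the bits of $\beta(x)$. The decoding rule is onto, so $Q\ge n\ge2\nu$, and therefore

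$$m^{2\nu}\le\sum_{j=0}^{2\nu}\binom Qj\le\Big(\frac{eQ}{2\nu}\Big)^{2\nu}.$$

**Result 4.** *If $G$ has $\nu$ disjoint edges, encoding every real problem on $G$ requires*

$$Q\ge\frac{2\nu m}e\qquad\text{and}\qquad\frac{Q(Q+1)}2\ge E(m-1)^2+n(m-1).$$

For a star with $k\le2^{\lceil\sqrt{\log m}\rceil}$ leaves, the second inequality and Result 1(a) fix the optimum at $(1+o(1))m\sqrt{2k}$.

The first inequality determines which sparse graphs allow more than a constant factor saving. Let $\nu$ be the size of a maximum matching. Its endpoints form a vertex cover, so Eq. (12) applies with $\tau=2\nu$. For graphs of bounded average degree and $m\to\infty$, arbitrary real interactions can therefore be encoded with $o(m)$ qubits per variable *if and only if* $\nu=o(n)$.

## VI. Comparison of encodings

Table I collects the qubit counts. Every encoding listed is exact and uses at most two body terms.

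| Encoding | Tables allowed | Total qubits | Lower bound |
|---|---|---|---|
| One hot | arbitrary real | $nm$ | |
| Domain wall [1] | arbitrary real | $n(m-1)$ | $nm/e$ if $G$ has a perfect matching |
| Result 1(a) | arbitrary real | $(1+o(1))m\sqrt{2SE}$ | matches for $S=1$, including the constant |
| Eq. (13) | at most $K$ values each | $O(nm\sqrt{d\log K/\log m})$ | matches in order for fixed $G$ and $K\le m$ |
| Result 2 | $T$ distinct real tables | $O((E+Tm^2)\log^2m)$ | $n\log m$ |

*Table I. Qubit counts, including all auxiliary qubits.*

The new Hamiltonians can be constructed in polynomial time, and their penalties have coefficients polynomial in $n$ and $m$. They give up some other advantages of domain walls. Their registers are densely coupled, they need a larger dynamic range, and we do not provide a two body QAOA mixer which preserves their valid states. The counts are of logical qubits, before minor embedding.

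## VII. Examples

### A. Unstructured interactions

Consider a star on four variables with three arbitrary real tables, into which any one variable terms have been absorbed. In section III B, take $s=2$ and $D=8$, so that $h=k=3$, $N=28$ and $M=70$. The encoding uses

$$\frac{28}{\sqrt{70}}\,m+O(\log^2m)\approx3.35\,m$$

qubits, compared with $4(m-1)$ for domain walls. Larger $D$ approaches the optimum $\sqrt6\,m\approx2.45\,m$.

More generally, a forest has $E\le n-1$ and a vertex cover of size at most $n/2$. For any fixed forest, Result 1(a) gives $Q\le(1+o(1))m\sqrt{n(n-1)}$, which is below $n(m-1)$ for large $m$. The conclusion of [3] for four or more variables therefore does not hold on general graphs when auxiliary qubits may be used freely.

### B. Constraints on a ring

Place variables with $m=2^{14}$ values on a ring of any length, with an arbitrary table of zeros and ones on each edge and no one variable terms. Take $w=10$, $R=3664$ and $C=7327$, so that $RCw\ge2^{28}$. Equation (8) and the binary register give

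$$7328+7327+1024+10+14=15703$$

qubits per variable, compared with $16383$ for domain walls. With $w$ chosen to grow with $m$, the ratio tends to zero, although slowly.

### C. Generalised graph colouring

Suppose every edge uses the same arbitrary real table of costs for pairs of colours. Then $T=1$. On a graph of bounded degree, Result 2 gives $o(m)$ qubits per variable once $n/(m\log^2m)\to\infty$ with $m\to\infty$. For $n\ge m^2$ it gives $O(\log^2m)$.

## VIII. Extension: Boolean functions of many bits

Section III A uses the variables only through a linear address. It therefore applies to any function $f:\{0,1\}^\ell\to\{0,1\}$. Taking $w=\lfloor\ell/4\rfloor$ and $R=C=\lceil\sqrt{2^\ell/w}\,\rceil$ expresses $f$ as the minimum of a quadratic polynomial over $O(\sqrt{2^\ell/\ell})$ auxiliary bits.

Conversely, Eq. (16) with $V=1$ and $|\mathcal F|=2^{2^\ell}$ gives $Q=\Omega(\sqrt{2^\ell/\ell})$. The worst case number of auxiliary bits for Boolean-valued functions is thus

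$$\Theta\big(\sqrt{2^\ell/\ell}\,\big),$$

compared with $\Theta(2^{\ell/2})$ for real-valued functions [6]. This is the same order as the number of threshold gates needed for the hardest Boolean functions [10].

## IX. Discussion and conclusions

Two body terms do not force a cost of $m-1$ qubits per variable. At fixed precision, the cost on every fixed graph is smaller by a factor of order $\sqrt{\log m}$, and no further improvement in order is possible. For sufficiently large problems of bounded degree, it is polylogarithmic in $m$. These savings escape the degree of freedom count because the valid states of the auxiliary qubits depend on the problem, although the decoding rule does not.

For arbitrary real interactions, domain walls are within a factor $e$ of optimal on every graph with a perfect matching. They lose by an unbounded factor on sparse graphs whose edges are concentrated on a few variables.

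Two cases remain open at fixed precision. On complete graphs with $n$ much larger than $\log m$, the optimum lies between $\Omega(nm/\sqrt{\log(nm)})$ and the domain wall count, which our constructions do not improve there. On bounded degree graphs, we do not know how the cost passes from $m/\sqrt{\log m}$ to a polylogarithm as $n$ grows. Our savings also set in at large $m$, and we make no claim about performance on present devices.
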